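\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hi}{\widehat{i}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\title{Abelianization of Symmetric Mapping Class Groups for Arbitrary Finite Deck Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tS\to S$ be a connected unbranched regular cover of a closed surface of genus $g$, with finite deck group $G$. Sato and Zhong found the abelianization of the centralizer of $G$ in $\Mod(\tS)$, and of its image in $\Mod(S)$, when $G$ has prime order and $g\ge4$. We determine both abelianizations for every finite group $G$ when $g\ge12\log_2|G|+4$. The first is the complex bordism group $\Omega_3^U(BG)$, an explicit extension of $H_3(G;\ZZ)$ by $H_1(G;\ZZ)$. The genus bound is optimal up to a constant factor. For cyclic groups of any order we give the answer for all $g\ge3$. The main new ingredient is that every homomorphism from a surface group of genus at least $4\log_2|G|$ to $G$ is trivial on some handle.
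\end{abstract}
\maketitle

\section{Introduction}
We write $S_g$ for the closed oriented surface of genus $g$, and $S_{g,1}$ and $S_g^1$ for the same surface with one marked point and with one boundary component. Mapping classes preserve orientation and fix the boundary pointwise. Homology and cohomology have integer coefficients unless others are shown.

Ivanov \cite{Ivanov} asked whether all finite-index subgroups of the mapping class group have finite abelianization when $g\ge3$. This holds for subgroups that contain the Torelli group \cite{Hain} or, in large genus, a term of the Johnson filtration \cite{ErshovHe}. The abelianization itself has been computed in few cases. We compute it for the subgroups attached to finite regular covers.

Throughout, $G$ is a nontrivial finite group, $\mu\colon\pi_1(S_g)\to G$ is a surjection, and $\tS\to S_g$ is the corresponding cover. For $S=S_{g,1}$ or $S_g^1$, put
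\[\Mod(S,\mu)=\{f\in\Mod(S):\mu\circ f_*=\mu\}.\]
Let $\Mod(S_g,\mu)$ be the stabilizer in $\Mod(S_g)$ of the $G$-conjugacy class of $\mu$. The \emph{symmetric mapping class group} $\Mod(\tS,G)$ is the centralizer of $G$ in $\Mod(\tS)$. For $g\ge2$ it is the group of $G$-equivariant diffeomorphisms of $\tS$ up to equivariant isotopy \cite{BirmanHilden,MH}, so there is a central extension
\begin{equation}\label{eq:central}
1\to Z(G)\to\Mod(\tS,G)\to\Mod(S_g,\mu)\to1.
\end{equation}

For $G=\ZZ/p$ and $g\ge4$, these groups were abelianized by Sato \cite{Sato} when $p=2$ and by Zhong \cite{Zhong} when $p$ is an odd prime. For $\Mod(\tS,G)$ the answers are $\ZZ/4$ and $\ZZ/p\oplus\ZZ/p$. Zhong's proof uses the fact that $\Mod(S,\mu)$ contains the Torelli group. This is not available in general. Indeed, point-pushing shows that $\Mod(S_{g,1},\mu)$ contains no term of the Johnson filtration unless $G$ is nilpotent.

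Our abelianization map is defined by mapping tori. The mapping torus of an equivariant diffeomorphism $f$ of $\tS$ carries a free $G$-action. The quotient $M_f$ is an $S_g$-bundle over the circle with a map to $BG$. Its vertical tangent bundle is a complex line bundle, so $M_f$ is stably complex. Taking its bordism class gives a map
\[\Theta\colon\Mod(\tS,G)\longrightarrow\Omega_3^U(BG),\qquad f\longmapsto[M_f\to BG],\]
and bundles over a pair of pants show that $\Theta$ is a homomorphism. To describe the target, let
\[\mathcal C(G)=\{1+x+y: x\in H^2(G),\ y\in H^4(G)\},\]
which is a group under the cup product truncated above degree $4$.

\begin{theorem}\label{thm:main}
Let $g\ge12\log_2|G|+4$. Then $\Theta$ induces isomorphisms
\[H_1(\Mod(S_g^1,\mu))\cong H_1(\Mod(S_{g,1},\mu))\cong H_1(\Mod(\tS,G))\cong\Omega_3^U(BG).\]
This finite group is Pontryagin dual to $\mathcal C(G)$, and it fits into an exact sequence
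\begin{equation}\label{eq:extension}
0\to H_1(G)\xrightarrow{\ \iota\ }\Omega_3^U(BG)\to H_3(G)\to0.
\end{equation}
The sequence splits if and only if $\binom k2x^2\in kH^4(G)$ whenever $x\in H^2(G)$ has order $k$.
\end{theorem}

In particular, the sequence splits when $|H_1(G)|$ is odd and does not split when $G=\ZZ/2$. This explains why the answers of Sato and Zhong differ. For the symmetric group on three letters the abelianization is $\ZZ/12$. For a perfect group it is $H_3(G)$, which is $\ZZ/30$ for $A_5$.

On the closed base surface the answer also depends on the genus.

\begin{theorem}\label{thm:closed}
Let $g\ge12\log_2|G|+4$. Then $H_1(\Mod(S_g,\mu))$ is the quotient of $\Omega_3^U(BG)$ by the classes of the maps $S_g\times S^1\to BG$ given on fundamental groups by $(\gamma,k)\mapsto\mu(\gamma)z^k$, for $z\in Z(G)$. If $\mu_*[S_g]=0$ in $H_2(G)$, then
\[H_1(\Mod(S_g,\mu))\cong\Omega_3^U(BG)\big/\{(g-1)\,\iota([z]):z\in Z(G)\}.\]
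\end{theorem}

A logarithmic bound on the genus is necessary. Take $G=H_1(S_g;\ZZ/3)$ with $g\ge3$. Then $\Mod(S_g^1,\mu)$ is the level-$3$ mapping class group, whose abelianization has order $3^{\binom{2g}3+\binom{2g+1}2}$ by \cite{PutmanLevel,SatoLevel}. This number is $|H_3(G)|$, so the conclusion of Theorem~\ref{thm:main} fails, although $g>0.3\log_2|G|$.

For cyclic groups we reach genus $3$. The next theorem contains the results of Sato and Zhong, which are the cases where $n$ is prime and $g\ge4$.

\begin{theorem}\label{thm:cyclic}
Let $G=\ZZ/n$ with $n\ge2$, and let $g\ge3$. Let $\Gamma$ be one of $\Mod(S_g^1,\mu)$, $\Mod(S_{g,1},\mu)$, $\Mod(\tS,G)$ and $\Mod(S_g,\mu)$. Put $d=n$ in the first three cases and $d=\gcd(n,g-1)$ in the last. If $g\ge4$ or $n$ is odd, then
\[H_1(\Gamma)\cong\begin{cases}
\ZZ/2n\oplus\ZZ/(d/2)&\text{if $d$ is even and $n/d$ is odd},\\
\ZZ/n\oplus\ZZ/d&\text{otherwise}.
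\end{cases}\]
If $g=3$ and $n$ is even, then $H_1(\Gamma)$ is the direct sum of this group and $\ZZ/2$.
\end{theorem}

The genus bound in Theorem~\ref{thm:main} comes from a result on finite quotients of surface groups. A \emph{handle} is a subsurface diffeomorphic to $S_1^1$. Let $h(G)$ be the least $h$ such that every homomorphism $\pi_1(S_h^1)\to G$ is trivial on some handle.

\begin{theorem}\label{thm:handle}
We have $h(G)\le\lceil4\log_2|G|\rceil$.
\end{theorem}

Dunfield and Thurston \cite[Proposition~6.16]{DT} find such a handle when the genus exceeds $|G|$. Cantat, Dupont and Martin-Baillon \cite[Theorem~7.2]{CDM} recently gave a bound in terms of the Jordan size of $G$, which improves this for groups that are close to abelian. We prove Theorems~\ref{thm:main} and~\ref{thm:closed} for all $g\ge3h(G)+1$. If $G$ is abelian with $r$ generators, then $h(G)\le r+1$, because a homomorphism to a cyclic group vanishes on the complement of a handle. So $g\ge3r+4$ suffices in that case.

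Our proof builds on two earlier works. Putman \cite{Putman} showed that the homology of $\Mod(S_g^1,\mu)$ is stable under adding handles on which $\mu$ is trivial; see also \cite{CLP}. For $H_1$ his range is $g\ge3|G|+4$ in general and $g\ge3r+4$ for abelian groups. Galatius and Randal-Williams \cite{GRW} computed the homology that results from inverting boundary connected sum with \emph{all} surfaces mapping to $BG$. For cyclic $G$ they identify it with the homology in infinite genus, so the case $g\ge7$ of Theorem~\ref{thm:cyclic} can be extracted from these two papers. For general $G$ their result is stated as a localization, and we show that this localization does not change $H_1$. Reading an abelianization from a Thom spectrum is an established method; see for instance \cite{GRWab}. Landesman and Levy \cite{LandesmanLevy} treat the parallel problem in which the number of branch points grows.

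\medskip
\noindent\textbf{Outline.}
Theorem~\ref{thm:handle} is proved in Section~2. In Section~3 we deduce that every stabilization is an isomorphism on $H_1$ in the logarithmic range. Theorems~\ref{thm:main} and~\ref{thm:closed} follow in Section~4, and Theorem~\ref{thm:cyclic} in Section~5.

\section{Trivial handles of finite quotients}

The goal of this section is Theorem~\ref{thm:handle}. We begin with notation that is used in the rest of the paper.

Following \cite{Putman}, a \emph{marking} of genus $k$ is a homomorphism $\lambda\colon\pi_1(S_k^1)\to G$, with basepoint on the boundary. Its stabilizer in $\Mod(S_k^1)$ is $\Gamma(\lambda)$. Markings are \emph{equivalent} if they lie in the same $\Mod(S_k^1)$-orbit. Boundary connected sum defines a product $\lambda\nu$ of markings.

View $S_1^1$ as a disc from which two smaller discs $D,D'$ have been removed and replaced by a tube. Its fundamental group is free on a loop $a$ around $D$ and a loop $b$ that enters the tube at $D'$ and leaves it at $D$. For $x\in G$, let $s_x$ be the marking $a\mapsto1$, $b\mapsto x$, and let $t=s_1$. A marking is trivial on a handle exactly when it is equivalent to one of the form $\lambda t$.

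Let $F=S_k^1$ and $F'=F\natural S_1^1$, so that $\pi_1(F')=\pi_1(F)*\langle a,b\rangle$. Let $UF$ be the unit tangent bundle, and write $\bar\gamma\in\pi_1(F)$ for the image of $\gamma\in\pi_1(UF)$. Pushing $D$ around $F$ along $\gamma^{-1}$ defines a homomorphism $P\colon\pi_1(UF)\to\Mod(F')$. We use the following standard properties of pushing maps (see \cite[\S4.2]{FM}).
\begin{enumerate}
\item[(P1)] We have $fP(\gamma)f^{-1}=P(f_*\gamma)$ for $f\in\Mod(F)$, and $P$ sends the fibre of $UF$ to $T_a^{\pm1}$.
\item[(P2)] The map $P(\gamma)$ preserves the normal closure of $a$. Modulo this subgroup, it fixes $\pi_1(F)$ pointwise and sends $b$ to $b\bar\gamma$.
\item[(P3)] Pushing the whole handle around $F$ preserves the normal closure of $\{a,b\}$ and acts trivially on the quotient $\pi_1(F)$. It conjugates $a$ and $b$ by an element whose image in $\pi_1(F)$ can be prescribed arbitrarily.
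\end{enumerate}
By (P2), for every marking $\lambda$ of $F$,
\begin{equation}\label{eq:slide}
(\lambda t)\circ P(\gamma)_*=\lambda s_{\lambda(\bar\gamma)}.
\end{equation}

We will cut surfaces along arcs, so we also need surfaces with several boundary components. A \emph{marked surface} is a compact connected oriented surface $\Sigma$ with an oriented interval $I\subset\partial\Sigma$ and a surjection $\lambda\colon\pi_1(\Sigma)\to G$. The basepoint is the last point of $I$. An \emph{arc} is a properly embedded arc with both endpoints in the interior of $I$, oriented from the earlier endpoint to the later one. Closing up an arc $\alpha$ along $I$ gives it a \emph{value} $\lambda(\alpha)\in G$.

Call $\alpha$ \emph{removable} if the cut surface $\Sigma_\alpha$ is connected and $\pi_1(\Sigma_\alpha)$ still surjects onto $G$. In this case $\Sigma_\alpha$ is a marked surface, whose interval is the part of $I$ after $\alpha$. Its genus is one less than that of $\Sigma$. Let
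\[X(\Sigma)=\{\lambda(\alpha):\alpha\text{ is a removable arc}\}\subset G.\]
We will show that $X(\Sigma)=G$ in logarithmic genus. The topological input consists of two lemmas.

\begin{lemma}\label{lem:concat}
If $\alpha$ is removable and has value $y$, then $X(\Sigma_\alpha)\cup yX(\Sigma_\alpha)\subset X(\Sigma)$.
\end{lemma}
\begin{proof}
Let $\alpha'$ be removable in $\Sigma_\alpha$. The complement of $\alpha\cup\alpha'$ in $\Sigma$ is connected, and its fundamental group surjects onto $G$. So $\alpha'$ is removable in $\Sigma$.

Now join the end of $\alpha$ to the start of $\alpha'$ by a segment of $I$, and push that segment into the interior. This gives an arc $\alpha''$ of value $y\lambda(\alpha')$. The complement of $\alpha''$ contains a copy of the complement of $\alpha\cup\alpha'$, and this copy is adjacent to both sides of $\alpha''$. Hence $\alpha''$ is removable.
\end{proof}

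\begin{lemma}\label{lem:generate}
If $\Sigma$ has genus $k>\log_2|G|$, then $X(\Sigma)$ generates $G$.
\end{lemma}
\begin{proof}
Let $H<G$ be a proper subgroup. We must find a removable arc with value outside $H$. Since $k\ge1$, nonseparating arcs generate $\pi_1(\Sigma)$, so one of them, $\alpha_1$, has value outside $H$. Choose disjoint arcs $\alpha_2,\dots,\alpha_k$ such that each $\alpha_i$ comes after $\alpha_{i-1}$ along $I$ and does not separate the complement of the earlier arcs. This is possible because each cut lowers the genus by one.

We modify these arcs in order. Put $\beta_i=\alpha_i$ if $\lambda(\alpha_i)\notin H$. Otherwise, obtain $\beta_i$ by sliding the initial point of $\alpha_i$ back over $\beta_{i-1}$, so that $\lambda(\beta_i)=\lambda(\beta_{i-1})\lambda(\alpha_i)$. By induction, no $\beta_i$ has value in $H$. Arc slides preserve disjointness and the connectedness of the complement.

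Let $G_i$ be the image in $G$ of the fundamental group of the complement of $\beta_1\cup\dots\cup\beta_i$. Then $G=G_0\supset G_1\supset\dots\supset G_k$. Since $2^k>|G|$, we have $G_{i-1}=G_i$ for some $i$. The group $\pi_1(\Sigma)$ is generated by $\pi_1(\Sigma_{\beta_i})$ and any loop that crosses $\beta_i$ once. Choose this loop disjoint from the other $\beta_j$. Its value lies in $G_{i-1}=G_i\subset\lambda(\pi_1(\Sigma_{\beta_i}))$. Thus $\beta_i$ is removable.
\end{proof}

The next lemma is a variant of Freiman's theorem on sets with doubling less than $3/2$ \cite{Freiman}.

\begin{lemma}\label{lem:freiman}
Let $X$ generate $G$. If $|X\cap yX|>\frac23|X|$ for all $y\in X$, then $|X|>\frac12|G|$.
\end{lemma}
\begin{proof}
Put $\rho(y)=|X\setminus yX|/|X|$. Then $\rho(y^{-1})=\rho(y)$ and $\rho(yy')\le\rho(y)+\rho(y')$. Moreover, $\rho(y)<1$ if and only if $y\in XX^{-1}$.

By assumption $\rho<\frac13$ on $X$. Hence $\rho<\frac23$ on $XX^{-1}$ and $\rho<1$ on $XX^{-1}X$. It follows that $XX^{-1}$ is closed under right multiplication by $X$, so $XX^{-1}=G$. Therefore $\rho<\frac23$ everywhere, and
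\[|X|^2=\sum_{y\in G}|X\cap yX|>\tfrac23|X|^2+\tfrac13|X|\,(|G|-|X|).\]
This rearranges to $2|X|>|G|$.
\end{proof}

\begin{proposition}\label{prop:all}
If $\Sigma$ has genus at least $4\log_2|G|$, then $X(\Sigma)=G$.
\end{proposition}
\begin{proof}
Write $N=|G|$ and $\ell=\log_2N$, and define the nonnegative integers
\[k_1=\lfloor\ell\rfloor+1,\qquad k_2=\lfloor\log_{3/2}(N/2)\rfloor+1,\qquad k_3=\lceil\log_2(\tfrac N2\ln N)\rceil.\]
The tangent line to $\log_2$ at $4$ gives $\log_2\ln N\le\ell/4+0.56$. Hence
\[k_1+k_2+k_3\le(\ell+1)+(1.71\ell-0.71)+(1.25\ell+0.56)<4\ell+1,\]
so $\Sigma$ has genus at least $k_1+k_2+k_3$.

We first claim that
\begin{equation}\label{eq:dense}
|X(\Sigma')|>N/2\quad\text{for every marked surface $\Sigma'$ of genus at least }k_1+k_2.
\end{equation}
Suppose that $X=X(\Sigma')$ has at most $N/2$ elements. By Lemmas~\ref{lem:generate} and~\ref{lem:freiman}, there is a removable arc $\alpha$ whose value $y$ satisfies $|X\cap yX|\le\frac23|X|$. Lemma~\ref{lem:concat} gives $yX(\Sigma'_\alpha)\subset X\cap yX$, so $|X(\Sigma'_\alpha)|\le\frac23|X|$. After $k_2$ such steps we reach a marked surface $\Sigma''$ of genus at least $k_1$ with $|X(\Sigma'')|\le(\frac23)^{k_2}N/2<1$. This contradicts Lemma~\ref{lem:generate}, and \eqref{eq:dense} follows.

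Next we use the cube-doubling argument of Erd\H os--R\'enyi \cite{ER} and Babai--Szemer\'edi \cite{BS}. We construct marked surfaces $\Sigma_j$ and subsets $A_j\subset G$, for $0\le j\le k_3$, with
\[A_jX(\Sigma_j)\subset X(\Sigma).\]
Start with $\Sigma_0=\Sigma$ and $A_0=\{1\}$. Since $\sum_{y\in G}|A_j\cap A_jy|=|A_j|^2$, by \eqref{eq:dense} there is $y\in X(\Sigma_j)$ with $|A_j\cap A_jy|\le2|A_j|^2/N$. Let $A_{j+1}=A_j\cup A_jy$, and obtain $\Sigma_{j+1}$ by cutting $\Sigma_j$ along a removable arc of value $y$. Lemma~\ref{lem:concat} gives $A_{j+1}X(\Sigma_{j+1})\subset A_jX(\Sigma_j)$, as required.

The numbers $u_j=1-2|A_j|/N$ are nonincreasing, and the choice of $y$ gives $u_{j+1}\le u_j^2$. If $u_{k_3}>0$, then
\[0<u_{k_3}\le(1-2/N)^{2^{k_3}}<\exp(-2^{k_3+1}/N)\le1/N.\]
This is impossible because $Nu_{k_3}$ is an integer. So $|A_{k_3}|\ge N/2$, while $|X(\Sigma_{k_3})|>N/2$ by \eqref{eq:dense}. Two subsets of $G$ whose sizes add up to more than $N$ have product $G$. Hence $X(\Sigma)=G$.
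\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handle}]
Let $\lambda$ be a marking of genus $k\ge4\log_2|G|$. We may assume that $\lambda$ is nontrivial and, after replacing $G$ by its image, surjective. Proposition~\ref{prop:all} gives a removable arc of value $1$. By the change of coordinates principle, we may assume that this arc represents $a^{\pm1}$ in $S_k^1=S_{k-1}^1\natural S_1^1$. Then $\lambda=\lambda_0s_x$ for some marking $\lambda_0$ and some $x\in G$.

The fundamental group of the complement of the arc is generated by $\pi_1(S_{k-1}^1)$ and a conjugate of $a$. As the arc is removable, $\lambda_0$ is surjective. By \eqref{eq:slide}, $\lambda$ is equivalent to $\lambda_0t$.
\end{proof}

\section{First homology of stabilizers of markings}

For markings $\lambda$ and $\nu$, extension by the identity induces a map
\[\cdot\,\nu\colon H_1(\Gamma(\lambda))\longrightarrow H_1(\Gamma(\lambda\nu)).\]
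Here we find conditions under which it is an isomorphism. Write $h=h(G)$, and note that $h\ge2$.

We start with $\nu=t$. The argument in this case is Putman's \cite{Putman}, which builds on Hatcher--Vogtmann \cite{HV}. We include it because we need the range in terms of $h$.

Let $F=S_k^1$, and let $I\subset\partial F$ be a nonempty finite union of disjoint open intervals. A \emph{tethered subsurface} of genus $j$ is an orientation-preserving embedding $S_j^1\to F$ together with an arc in its complement that joins a fixed point of $\partial S_j^1$ to $I$. Isotopies may move the end of the tether within $I$. The isotopy classes are the vertices of a complex $\mathcal{TS}_j(F,I)$, whose simplices are the families that can be realized disjointly. By \cite[Theorem~D]{Putman},
\begin{equation}\label{eq:putman}
\mathcal{TS}_j(F,I)\text{ is }\tfrac{k-2j-1}{j+1}\text{-connected}.
\end{equation}
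Thus it is nonempty for $k\ge j$, connected for $k\ge2j+1$, and simply connected for $k\ge3j+2$. For a marking $\lambda$ of $F$, let $Y(F,I,\lambda)\subset\mathcal{TS}_1(F,I)$ be the full subcomplex spanned by the tethered handles on which $\lambda$ is trivial.

\begin{lemma}\label{lem:connected}
The complex $Y=Y(F,I,\lambda)$ is connected if $k\ge2h+1$, and simply connected if $k\ge3h+2$.
\end{lemma}
\begin{proof}
Put $Z_0=\mathcal{TS}_h(F,I)$. Let $Z$ be the complex whose vertices are those of $Y$ and of $Z_0$, with disjoint families as simplices. Each vertex of $Z_0$ contains a handle on which $\lambda$ is trivial. Choose one, and tether it by extending the given tether inside the subsurface. This defines a simplicial retraction $Z\to Y$, so it is enough to prove the lemma for $Z$.

The complement of a $p$-simplex $\sigma$ of $Y$ is a surface $F_\sigma$ of genus $k-p-1$. The link of $\sigma$ meets $Z_0$ in $\mathcal{TS}_h(F_\sigma,I_\sigma)$, where $I_\sigma$ is $I$ cut at the tethers. If $k\ge2h+1$, then \eqref{eq:putman} shows that $Z_0$ is connected and that each vertex of $Y$ has a neighbour in $Z_0$. So $Z$ is connected.

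Let $k\ge3h+2$, and take an edge loop in $Z$. Each edge of $Y$ spans a triangle with a vertex of $Z_0$, so we can arrange that no two consecutive vertices of the loop lie in $Y$. The link of a vertex of $Y$ meets $Z_0$ in a connected complex, so we can then push the loop into $Z_0$. There it is null-homotopic by \eqref{eq:putman}.
\end{proof}

\begin{proposition}\label{prop:t}
If $\lambda$ has genus $g\ge3h+1$, then $\cdot\,t\colon H_1(\Gamma(\lambda))\to H_1(\Gamma(\lambda t))$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $F=S_{g+1}^1$ and let $I$ be a single interval. The group $\Gamma=\Gamma(\lambda t)$ acts on $Y=Y(F,I,\lambda t)$, which is simply connected by Lemma~\ref{lem:connected}. The vertices of a simplex are ordered by the positions of their tethers, and $\Gamma$ preserves these orders. The stabilizer $\Gamma_\sigma$ of a simplex $\sigma$ is $\Gamma\cap\Mod(F_\sigma)$. For the vertex given by the added handle, it is $\Gamma(\lambda)$.

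Let $e=\{v,w\}$ be an edge. A regular neighbourhood of $v$, $w$ and the segment of $I$ between them is a copy of $S_2^1$ on which the marking is trivial. Some mapping class $\phi_e$ supported there takes $v$ to $w$. It lies in $\Gamma$ and commutes with $\Gamma_e$. Since $Y$ is connected, $\Gamma$ is transitive on vertices.

The same argument applies in the complement of the first vertex, or of the first two vertices, of a simplex, using the part of $I$ after their tethers. These complements have genus at least $g-1\ge2h+1$. So $\Gamma$ has exactly one orbit of edges and one orbit of triangles.

Consider the equivariant homology spectral sequence \cite[\S VII.7]{Brown}. In total degree $1$ it converges to $H_1(\Gamma)$. For $p\le2$ we have $E^1_{p,q}=H_q(\Gamma_\sigma)$, where $\sigma$ is a $p$-simplex. The bottom row begins
\[\ZZ\xleftarrow{\ 0\ }\ZZ\xleftarrow{\ \cong\ }\ZZ,\]
so $E^2_{1,0}=E^2_{2,0}=0$. The two face maps $E^1_{1,1}\to E^1_{0,1}$ differ by conjugation by $\phi_e$, so they are equal and the differential vanishes. Hence $H_1(\Gamma(\lambda))=E^1_{0,1}\to H_1(\Gamma)$ is an isomorphism.
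\end{proof}

For surjective $\lambda$, the markings $\lambda s_x$ and $\lambda t$ are equivalent by \eqref{eq:slide}. The equivalence moves the subsurface that carries $\lambda$, so Proposition~\ref{prop:t} does not apply directly to $\cdot\,s_x$. The next lemma controls the difference between the two maps.

\begin{lemma}\label{lem:kernel}
Let $\lambda=\lambda_0t$ and $K=\ker\lambda$, and let $a,b$ be the generators of the last handle. Then $H_1(K)$ is generated by the $\Gamma(\lambda)$-orbits of $a$ and $b$, and the coinvariants $H_1(K)_{\Gamma(\lambda)}$ vanish.
\end{lemma}
\begin{proof}
Let $V\subset H_1(K)$ be generated by the two orbits. The classes of $uau^{-1}$ and $ubu^{-1}$ in $H_1(K)$ depend only on $\lambda(u)$. The maps in (P3) lie in $\Gamma(\lambda)$, so $V$ contains the image of the normal closure of $\{a,b\}$.

The group $K$ is generated by this normal closure and $\ker\lambda_0$. If $\bar\gamma\in\ker\lambda_0$, then $P(\gamma)\in\Gamma(\lambda)$ by \eqref{eq:slide}. By (P2), the class of $b\bar\gamma$ lies in $V$, and hence so does that of $\bar\gamma$. Thus $V=H_1(K)$.

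The mapping class group of the last handle lies in $\Gamma(\lambda)$ and acts on $a,b$ through $\mathrm{SL}_2(\ZZ)$. So $a$ and $b$ vanish in the coinvariants.
\end{proof}

Call a marking \emph{closed} if it kills the boundary loop.

\begin{proposition}\label{prop:nu}
Let $\lambda$ be a surjective marking of genus $g\ge3h+1$. Then $\cdot\,\nu\colon H_1(\Gamma(\lambda))\to H_1(\Gamma(\lambda\nu))$ is an isomorphism for every closed marking $\nu$.
\end{proposition}
\begin{proof}
First let $\nu=s_x$. Since $g\ge h+1$, we may assume that $\lambda=\lambda_0t^2$. Let $K=\ker\lambda$, and let $\widehat K$ be its preimage in $\pi_1(US_g^1)$. By \eqref{eq:slide} we have $P(\widehat K)\subset\Gamma(\lambda t)$, so $P$ induces a homomorphism
\[\psi\colon\widehat K\longrightarrow H_1(\Gamma(\lambda t)).\]
We claim that $\psi=0$. By (P1), the fibre class maps to the class of $T_a^{\pm1}$. This twist lies in the subgroup $\Gamma(t^3)=\Mod(S_3^1)$ of $\Gamma(\lambda t)$, which is perfect \cite[\S5.1]{FM}. So $\psi$ factors through $H_1(K)$. It is $\Gamma(\lambda)$-invariant by (P1), so it vanishes by Lemma~\ref{lem:kernel}.

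Choose $\gamma$ with $\lambda(\bar\gamma)=x$. By \eqref{eq:slide}, conjugation by $P(\gamma)$ is an isomorphism $c\colon\Gamma(\lambda s_x)\to\Gamma(\lambda t)$. For $f\in\Gamma(\lambda)$, (P1) gives
\[c(f)=P(\gamma)fP(\gamma)^{-1}=P\bigl(\gamma\,f_*(\gamma)^{-1}\bigr)f,\qquad\gamma\,f_*(\gamma)^{-1}\in\widehat K.\]
Since $\psi=0$, the composite of $\cdot\,s_x$ with $c_*$ is $\cdot\,t$. By Proposition~\ref{prop:t}, $\cdot\,s_x$ is an isomorphism.

Now let $\nu$ be any closed marking of a surface $F$, and let $\nu'$ be its mirror image. The surface carrying $\nu\nu'$ is the complement of a disc in the boundary of the handlebody $F\times[0,1]$, and $\nu\nu'$ extends over this handlebody. It therefore kills a complete system of meridians, so it is equivalent to a product of markings $s_x$. The same holds for $\nu'\nu$. By the first case, both two-step composites in
\[H_1(\Gamma(\lambda))\xrightarrow{\cdot\nu}H_1(\Gamma(\lambda\nu))\xrightarrow{\cdot\nu'}H_1(\Gamma(\lambda\nu\nu'))\xrightarrow{\cdot\nu}H_1(\Gamma(\lambda\nu\nu'\nu))\]
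are isomorphisms. Hence all three maps are isomorphisms.
\end{proof}

\begin{remark}
Let $g\ge4\log_2|G|$. By Theorem~\ref{thm:handle} and Lemma~\ref{lem:kernel}, $H_1(\tS)$ is generated by lifts of simple closed curves killed by $\mu$. The twist about such a curve lifts to the multitwist $T$ about its lifts $c_j$, and $\hi(T^kv,v)=\pm k\sum_j\hi(v,c_j)^2$. So no nonzero $v\in H_1(\tS)$ has finite orbit under $\Mod(\tS,G)$. This is the Putman--Wieland property for unbranched $G$-covers with $|G|\le2^{g/4}$. Landesman and Litt \cite{LandesmanLitt} proved it for $|G|<g^2$, allowing branching.
\end{remark}

\section{The abelianizations of $\Mod(\tS,G)$ and $\Mod(S,\mu)$}

We now identify the stable group of Section~3 with $\Omega_3^U(BG)$ and deduce Theorems~\ref{thm:main} and~\ref{thm:closed}.

We first describe this bordism group by classical methods. The characters $\eta_x$ below are, up to sign, the invariants of flat line bundles of Atiyah--Patodi--Singer \cite{APS}. For $z\in G$, let $\iota([z])$ be the class of $\CP^1\times S^1\to S^1\to BG$, where the second map represents $z$.

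\begin{proposition}\label{prop:bordism}
The sequence \eqref{eq:extension} is exact, and its Pontryagin dual is isomorphic to
\[0\to H^4(G)\to\mathcal C(G)\to H^2(G)\to0.\]
The character corresponding to $1+x+y$ restricts along $\iota$ to $\pm x\in H^2(G)=\Hom(G,\RR/\ZZ)$.
\end{proposition}
\begin{proof}
The groups $\Omega_i^U$ vanish for odd $i$. Also $\Omega_0^U=\ZZ$, and $\Omega_2^U\cong\ZZ$ is generated by $\CP^1$. The Atiyah--Hirzebruch spectral sequence therefore shows that \eqref{eq:extension} is exact, except possibly for the injectivity of $\iota$. It also shows that $\Omega_3^U((\CP^\infty)^k)=0$ for all $k$.

As $G$ is finite, the Bockstein identifies $H^{i+1}(G)$ with $\Hom(H_i(G),\RR/\ZZ)$ for $i\ge1$. So each $y\in H^4(G)$ gives a character $\xi_y$ of $\Omega_3^U(BG)$ that factors through $H_3(G)$. Each $x\in H^2(G)$ is the Chern class of a flat Hermitian line bundle $L_x$ on $BG$.

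Let $M\to BG$ represent an element of $\Omega_3^U(BG)$. Then $M$ bounds a compact stably complex $4$-manifold $W$ over which all the $L_x$ extend. Extend the flat connection of $L_x$ to a unitary connection over $W$ whose Chern form $\omega_x$ vanishes near $M$. Define
\[\eta_x(M)=\frac12\int_W\omega_x\wedge\bigl(\omega_x+c_1(W)\bigr)\in\RR/\ZZ.\]
On a closed stably complex $4$-manifold, $u^2+uc_1$ is even for every integral class $u$ of degree $2$, by Wu's formula. Gluing two choices of $W$ shows that $\eta_x(M)$ is well defined. It is additive, and it vanishes when $M$ bounds over $BG$, since we may then take $\omega_x=0$. So $\eta_x$ is a character of $\Omega_3^U(BG)$.

For $M=\CP^1\times S^1$, take $W=\CP^1\times D^2$ with $\omega_x$ pulled back from $D^2$. Since $c_1(\CP^1)=2$, we get
\[\eta_x(\iota([z]))=\int_{D^2}\omega_x=\pm x(z).\]
In particular, $\iota$ is injective.

Using the tensor product connection, we find
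\[\eta_{x+x'}(M)-\eta_x(M)-\eta_{x'}(M)=\int_W\omega_x\wedge\omega_{x'}.\]
Let $\chi\in H^1(G;\RR/\ZZ)$ be the holonomy of $L_x$. The reduction of $[\omega_x]$ to $H^2(W,M;\RR/\ZZ)$ is, up to sign, the coboundary of $\chi|_M$. The class $[\omega_{x'}]\in H^2(W;\RR)$ comes from an integral class that extends $x'|_M$. So the integral equals $\pm\langle\chi\cup x',[M]\rangle$ modulo $\ZZ$. The Bockstein of $\chi\cup x'$ is $\pm xx'$. Therefore
\[\eta_{x+x'}=\eta_x+\eta_{x'}+\epsilon\,\xi_{xx'}\]
for a universal sign $\epsilon$. It follows that
\[\mathcal C(G)\longrightarrow\Hom(\Omega_3^U(BG),\RR/\ZZ),\qquad1+x+y\longmapsto\eta_x-\epsilon\,\xi_y\]
is a homomorphism. It is an isomorphism by the five lemma.
\end{proof}

We next recall the results of Galatius and Randal-Williams for the tangential structure $BSO(2)\times BG\to BO(2)$. Let $MTSO(2)$ be the Thom spectrum of $-L$, where $L\to\CP^\infty$ is the universal line bundle.
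\begin{enumerate}
\item By \cite[Theorems~A and~B, \S1.1]{GRW}, there is a homotopy commutative topological monoid
\[\mathcal M\simeq\coprod_{k\ge0}\mathrm{Map}\bigl((S_k^1,\partial S_k^1),(BG,*)\bigr)/\!\!/\Diff_\partial(S_k^1),\]
with product given by boundary connected sum, such that
\[\Omega B\mathcal M\simeq\Omega^\infty(MTSO(2)\wedge BG_+).\]
The equivalence is induced by the inclusion of $\mathcal M$ in the cobordism category and the Pontryagin--Thom equivalence of \cite{GMTW}.
\item By the group completion theorem \cite{MS}, $H_*(\Omega B\mathcal M)\cong H_*(\mathcal M)[\pi_0(\mathcal M)^{-1}]$.
\end{enumerate}
The mapping spaces in (1) have contractible components, and so do the diffeomorphism groups \cite{ES}. Thus $\mathcal M\simeq\coprod B\Gamma(\nu)$, where $\nu$ runs over the equivalence classes of closed markings.

Translation identifies $H_1$ of every component of $\Omega B\mathcal M$ with $\pi_1(MTSO(2)\wedge BG_+)$. For each closed marking $\lambda$ we obtain a map
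\[\theta_\lambda\colon H_1(\Gamma(\lambda))\longrightarrow\pi_1(MTSO(2)\wedge BG_+),\]
and these maps commute with the stabilizations $\cdot\,\nu$. Capping off the surfaces with a disc changes the map to the loop space by a translation. So $\theta_\lambda(f)$ is the Pontryagin--Thom class of the closed mapping torus of $f$, with its vertical tangent bundle and its map to $BG$.

The virtual complex bundle $\mathbb C-L$ gives a map of spectra $\Sigma^2MTSO(2)\to MU$. On bordism classes it retains only the stable complex structure.

\begin{lemma}\label{lem:MU}
The induced map $\pi_1(MTSO(2)\wedge BG_+)\to\Omega_3^U(BG)$ is an isomorphism.
\end{lemma}
\begin{proof}
The classifying map $\CP^\infty\to BU$ of $\mathbb C-L$ is an isomorphism on homology in degrees at most $3$. By the Thom isomorphism and the Hurewicz theorem, the cofibre $Q$ of $\Sigma^2MTSO(2)\to MU$ is $3$-connected. Hence there is an exact sequence
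\[\pi_4(Q\wedge BG_+)\xrightarrow{\ \partial\ }\pi_1(MTSO(2)\wedge BG_+)\to\Omega_3^U(BG)\to0,\]
and the basepoint of $BG$ induces an isomorphism $\pi_4(Q)\cong\pi_4(Q\wedge BG_+)$. By naturality, $\partial$ factors through $\pi_1(MTSO(2))$. This group is the abelianization of the stable mapping class group \cite{MW}, which is zero.
\end{proof}

Capping the boundary, and then choosing the lift that fixes the fibre over the marked point, gives homomorphisms
\begin{equation}\label{eq:surj}
\Gamma(\mu)=\Mod(S_g^1,\mu)\longrightarrow\Mod(S_{g,1},\mu)\longrightarrow\Mod(\tS,G).
\end{equation}
The first is surjective because $\Mod(S_g^1)\to\Mod(S_{g,1})$ is. For the second, let $f$ be an equivariant diffeomorphism and let $q\in\tS$ lie over the marked point. Project a path from $f(q)$ to $q$ down to $S_g$, extend it to an isotopy, and lift this isotopy. This deforms $f$ equivariantly to a map that fixes $q$, so the second map is surjective too.

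We also write $\Theta$ for its composites with the maps in \eqref{eq:surj}. Under Lemma~\ref{lem:MU}, the map $\theta_\mu$ is the one induced by $\Theta$. In particular, $\Theta$ commutes with stabilization in every genus.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:handle} we have $g\ge3h(G)+1$, and this is the only condition on $g$ that we use. By the group completion theorem, $H_1$ of the component of $\Omega B\mathcal M$ containing $\mu$ is the filtered colimit of the groups $H_1(\Gamma(\mu\nu))$, for $\nu\in\pi_0(\mathcal M)$, under all stabilization maps. Each $\mu\nu$ is surjective, so all these maps are isomorphisms by Proposition~\ref{prop:nu}. Hence $\theta_\mu$ is an isomorphism.

By Lemma~\ref{lem:MU}, the composite
\[H_1(\Mod(S_g^1,\mu))\to H_1(\Mod(S_{g,1},\mu))\to H_1(\Mod(\tS,G))\xrightarrow{\ \Theta\ }\Omega_3^U(BG)\]
is an isomorphism. The first two arrows are surjective, so all three are isomorphisms.

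Proposition~\ref{prop:bordism} gives the duality and the exact sequence. The sequence splits if and only if $\mathcal C(G)\to H^2(G)$ does, that is, if and only if every $x\in H^2(G)$ has a lift of the same order. If $x$ has order $k$, then
\[(1+x+y)^k=1+ky+\tbinom k2x^2,\]
which gives the stated criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By \eqref{eq:central} and Theorem~\ref{thm:main},
\[H_1(\Mod(S_g,\mu))\cong\Omega_3^U(BG)/\Theta(Z(G)).\]
A central deck transformation $z$ covers the identity of $S_g$. So $M_z=S_g\times S^1$, with monodromy $\mu$ on the first factor and $z^{\pm1}$ on the second. This proves the first assertion.

Since $z$ is central, the class of this product depends only on $z$ and on the class of $S_g\to BG$ in
\[\Omega_2^U(BG)\cong\Omega_2^U\oplus H_2(G).\]
The latter class is $\bigl((1-g)[\CP^1],\mu_*[S_g]\bigr)$. Thus, in every genus $g\ge2$,
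\begin{equation}\label{eq:deck}
\Theta(z)=\pm(g-1)\,\iota([z])\qquad\text{if }\mu_*[S_g]=0,
\end{equation}
and the second assertion follows.
\end{proof}

\section{The abelianization for cyclic covers}

It remains to prove Theorem~\ref{thm:cyclic}. As in \cite{Zhong}, we use the Torelli group to bound the abelianization from above. The map $\Theta$ supplies the lower bound, so no second homology groups are needed.

Let $G=\ZZ/n$, $g\ge3$ and $H=H_1(S_g)$. Choose standard curves $\alpha_j,\beta_j$ on $S_g^1$, with classes $a_j,b_j$ satisfying $\hi(a_j,b_j)=1$, such that $\mu=\hi(-,b_1)\bmod n$. Let $H'$ be the span of the $a_j,b_j$ with $j\ge2$, and put
\[\Lambda=\{A\in\Sp(H):Ab_1\equiv b_1\bmod n\}.\]
Writing $\mathcal I$ for the Torelli group of $S_g^1$, we have an exact sequence
\begin{equation}\label{eq:torelli}
H_1(\mathcal I)\to H_1(\Gamma(\mu))\to H_1(\Lambda)\to0.
\end{equation}

For $v,w\in H$ with $\hi(v,w)=0$, define elements of $\Sp(H)$ by
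\[T_v(u)=u+\hi(u,v)v,\qquad E(v,w)(u)=u+\hi(u,v)w+\hi(u,w)v.\]
For vectors in a common isotropic subgroup these maps commute, $E$ is additive in each variable, $T_{kv}=T_v^{k^2}$, and $T_{v+w}=T_vT_wE(v,w)$.

\begin{proposition}\label{prop:Sp}
The group $H_1(\Lambda)$ is generated by $\kappa=[T_{a_1}^n]$ and $\tau=[T_{a_2}]$. We have $n\kappa=0$ and $n\tau=2\tau=0$. If $g\ge4$, then $\tau=0$.
\end{proposition}
\begin{proof}
The stabilizer of $b_1$ in $\Sp(H)$ is generated by $\Sp(H')$, $T_{b_1}$ and the $E(b_1,w)$ with $w\in H'$. It surjects onto the stabilizer of $b_1$ in $\Sp_{2g}(\ZZ/n)$. The level-$n$ congruence subgroup is generated by the $T_u^n$ with $u\in H$, by Mennicke \cite{Mennicke}. So all these elements together generate $\Lambda$. The group $H_1(\Sp(H'))$ is generated by $T_{a_2}$; it is $\ZZ/2$ for $g=3$ and zero for $g\ge4$. We treat the other generators in turn.
\begin{enumerate}
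\item Let $v\in\langle na_1,b_1\rangle$ and $w\in H'$, so that $E(v,w)\in\Lambda$. Conjugation by $\Sp(H')$ shows that $[E(v,w)]$ is the same for all primitive $w$. Since $E(v,a_2+a_3)=E(v,a_2)E(v,a_3)$, this class is zero. Hence $[E(v,w)]=0$ for all $w\in H'$.
\item For the same $v$, the map $E(v,b_2)$ sends $a_2$ to $a_2+v$. By (1), $\tau=[T_{a_2+v}]=\tau+[T_v]$. Taking $v=b_1$ and $v=na_1$ gives $[T_{b_1}]=0$ and $n\kappa=0$.
\item The function $q(u)=[T_u^n]$ is $\Lambda$-invariant. By (1), $q(v+w)=q(v)+q(w)$ for $v\in\langle a_1,b_1\rangle$ and $w\in H'$. Since $E(b_1,b_2)$ sends $a_1$ to $a_1+b_2$, we get $n\tau=q(b_2)=0$. So $q$ vanishes on $H'$. Finally, $E(lb_1,b_2)$ sends $ka_1+a_2$ into $ka_1+lb_1+H'$. Hence
\[q(ka_1+lb_1+w)=q(ka_1)=k^2\kappa\qquad\text{for all }w\in H'.\qedhere\]
\end{enumerate}
\end{proof}

Let $\alpha_1'$ be a curve in the first two handles such that $\alpha_1\cup\alpha_1'$ bounds a genus one subsurface containing $\alpha_2$ and $\beta_2$.

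\begin{proposition}\label{prop:Torelli}
The image of $H_1(\mathcal I)$ in $H_1(\Gamma(\mu))$ is generated by $T_{\alpha_1}T_{\alpha_1'}^{-1}$, and its order divides $n$.
\end{proposition}
\begin{proof}
Consider the commutative $\ZZ/2$-algebra generated by symbols $\bar v$, for $v\in H$, with relations $\bar v^2=\bar v$ and $\overline{v+w}=\bar v+\bar w+\hi(v,w)$. Let $B_2$ be its subspace of elements of degree at most $2$. Johnson \cite{Johnson} gives an $\Sp(H)$-equivariant exact sequence
\[0\to B_2\to H_1(\mathcal I)\to\wedge^3H\to0.\]
The twist about the boundary of a handle with symplectic basis $v,w$ has class $\bar v\bar w\in B_2$. The element $T_{\alpha_1}T_{\alpha_1'}^{-1}$ maps to $\pm a_1\wedge a_2\wedge b_2$.

Let $R$ be the kernel of the $\Lambda$-invariant map $B_2\to H_1(\Gamma(\mu))$. We show that $R=B_2$.
\begin{enumerate}
\item The class $\bar a_2\bar b_2$ is represented by $(T_{\alpha_2}T_{\beta_2})^6$. This element lies in the copy of $\Mod(S_2^1)$ in $\Gamma(\mu)$ supported on the second and third handles. It has order $5$ in $H_1(\Mod(S_2^1))\cong\ZZ/10$ \cite[\S5.1]{FM}, and order $2$ in $H_1(\mathcal I)$. So it lies in $R$. By invariance, $\bar v\bar w\in R$ for all $v,w\in H'$ with $\hi(v,w)=1$. Differences such as $\bar a_2\,\overline{(b_2+a_3)}-\bar a_2\bar b_2=\bar a_2\bar a_3$ then show that $R$ contains all products of two distinct basis symbols of $H'$.
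\item Let $B'$ be the span of $1$ and the $\bar w$ with $w\in H'$. In the $\Sp(H')$-coinvariants of $B'$, all $\bar w$ with $w$ primitive are equal. The relations $\overline{a_2+a_3}=\bar a_2+\bar a_3$ and $\overline{a_2+b_2}=\bar a_2+\bar b_2+1$ show that these coinvariants vanish. Hence $R$ contains $B'$, $\bar a_1B'$ and $\bar b_1B'$.
\item The only remaining monomial is $\bar a_1\bar b_1$. It lies in $R$ because
\[E(b_1,b_2)(\bar a_1\bar a_2)-\bar a_1\bar a_2=\bar a_1\bar b_1+\bar a_2\bar b_2+\bar b_1\bar b_2.\]
\end{enumerate}
So the image of $H_1(\mathcal I)$ is a quotient of $(\wedge^3H)_\Lambda$, which we bound as in \cite[\S3]{Zhong}. A basis monomial containing exactly one of $a_j,b_j$, for some $j\ge2$, is killed in the coinvariants by $T_{a_j}$ or $T_{b_j}$. The remaining monomials are $b_1\wedge a_j\wedge b_j$ and $a_1\wedge a_j\wedge b_j$. Applying $T_{b_1}$ to the second kills the first. Applying $T_{a_1}^n$ to the first shows that the second has order dividing $n$. Permuting the handles shows that its class does not depend on $j$.
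\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Put $m=2$ if $g=3$ and $n$ is even, and $m=1$ otherwise. By \eqref{eq:torelli} and Propositions~\ref{prop:Sp} and~\ref{prop:Torelli}, the group $H_1(\Gamma(\mu))$ has order at most $mn^2$ and is generated by
\[T_{\alpha_1}^n,\qquad T_{\alpha_1}T_{\alpha_1'}^{-1},\qquad T_{\alpha_2}.\]
The same three elements generate $H_1(\Gamma(\mu t^k))$ for every $k\ge0$. For large $k$, Theorem~\ref{thm:main} applies to $\mu t^k$. Since $\Theta$ commutes with stabilization, it follows that
\[\Theta\colon H_1(\Gamma(\mu))\to\Omega_3^U(B\ZZ/n)\]
is surjective. The target has order $n^2$ by \eqref{eq:extension}, so $\Theta$ is an isomorphism when $m=1$.

Suppose that $m=2$. The action on $b_1^\perp/\langle b_1\rangle$, taken in $H_1(S_3;\ZZ/2)$, gives a homomorphism
\[\operatorname{sgn}\colon\Mod(S_3,\mu)\to\Sp_4(\ZZ/2)\to H_1(\Sp_4(\ZZ/2))\cong\ZZ/2\]
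that is nonzero on $T_{\alpha_2}$. On the other hand, $\Theta(T_{\alpha_2})=0$, because after one stabilization this twist lies in the perfect group $\Gamma(t^3)$. So $(\Theta,\operatorname{sgn})$ maps $H_1(\Gamma(\mu))$ onto a group of order $2n^2$, and is an isomorphism.

Both $\Theta$ and $\operatorname{sgn}$ are defined on $\Mod(\tS,G)$. So the surjections \eqref{eq:surj} induce isomorphisms on $H_1$. The map $\operatorname{sgn}$ kills the deck group, and $H_2(\ZZ/n)=0$. By \eqref{eq:central} and \eqref{eq:deck}, passing to $\Mod(S_g,\mu)$ amounts to dividing $\Omega_3^U(B\ZZ/n)$ by $(g-1)\,\iota(\ZZ/n)$. In all four cases we therefore have
\[H_1(\Gamma)\cong\bigl(\Omega_3^U(B\ZZ/n)/d\,\iota(\ZZ/n)\bigr)\oplus\ZZ/m.\]

Write $H^*(\ZZ/n)=\ZZ[x]/(nx)$ with $x$ of degree $2$. By Proposition~\ref{prop:bordism}, the first summand is dual to the subgroup of $\mathcal C(\ZZ/n)$ of order $nd$ generated by
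\[e_1=1+\tfrac ndx,\qquad e_2=1+x^2.\]
Its defining relations are $e_2^n=1$ and $e_1^d=e_2^c$, where
\[c=\binom d2\Bigl(\frac nd\Bigr)^2=n\cdot\frac{(d-1)(n/d)}2.\]
If $d$ is odd or $n/d$ is even, then $c\equiv0\pmod n$, and the group is $\ZZ/n\oplus\ZZ/d$. Otherwise $c\equiv n/2\pmod n$. The entries $d$, $n/2$ and $n$ of the relation matrix then have greatest common divisor $d/2$, and the group is $\ZZ/2n\oplus\ZZ/(d/2)$.
\end{proof}

\end{document}
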